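\documentclass[12pt, a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}

\title{Optimal Hoffman bounds \\ for a simplicial complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
K. Golubev \cite{Go} bounded the independence number and the chromatic number of a pure $d$-dimensional simplicial complex using the minimal degrees $k_j$ and the largest eigenvalues $\mu_j$ of the upper Laplacians. We find the best possible bounds in terms of the ratios $k_j/\mu_j$, in every dimension and for all values of the ratios. They are given by explicit semidefinite programs, which we solve in closed form for $d=2$. We also show that the bound $\chi\geq\mu_{d-1}/(\mu_{d-1}-k_{d-1})$, known for complexes with a complete skeleton, holds for all pure complexes up to a factor of order $1/d$. The optimal factor is $2/3$ for $d=2$ and $6/13$ for $d=3$.
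\end{abstract}

\section{Introduction}

Let $G$ be a graph on $n$ vertices with minimal degree $k>0$ and largest Laplacian eigenvalue $\mu$. Hoffman's bound \cite{Ho}, in its Laplacian form, says that $\chi(G)\geq n/\alpha(G)\geq \mu/(\mu-k)$. Balanced complete multipartite graphs show that the ratio $k/\mu$ implies nothing stronger about $\chi(G)$. This paper asks what the analogous ratios imply in higher dimensions.

Throughout, $X$ is a nonempty pure simplicial complex of dimension $d\geq1$ on $n$ vertices. A set of vertices is \textit{independent} if it contains no $d$-face. We write $\alpha(X)$ for the largest size of an independent set, and $\chi(X)$ for the least number of independent sets covering the vertices. For $0\leq j\leq d-1$, let $k_j$ be the minimal number of $(j+1)$-faces containing a $j$-face, and let $\mu_j$ be the largest eigenvalue of the $j$-th upper Laplacian.

\begin{theorem}\label{Golubev}(K. Golubev, 2013, \cite{Go})
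Every $X$ satisfies
$$
\frac{\alpha(X)}{n}\leq 1-\frac{(k_0+1)(k_1+2)\cdots(k_{d-2}+d-1)k_{d-1}}{\mu_0\cdots\mu_{d-1}}.
$$
If the $(d-1)$-skeleton of $X$ is complete, then $\chi(X)\geq \mu_{d-1}/(\mu_{d-1}-k_{d-1})$.
\end{theorem}

Other bounds have been found since. C. Bachoc, A. Gundert and A. Passuello \cite{BGP} introduced a theta number of a complex. It is at least as good as Theorem~\ref{Golubev} for a complete skeleton, and incomparable with it in general. Y. Filmus, K. Golubev and N. Lifshitz \cite{FGL} bounded the measure of an independent set by $1-\prod_i(1-\lambda_i)^{-1}$, where $\lambda_i$ is the least normalized adjacency eigenvalue in the links of faces with $i$ vertices. The recursive theta number of D. Castro-Silva, F.M. de Oliveira Filho, L. Slot and F. Vallentin \cite{COSV} strengthens that bound. All these results control $\chi(X)$ through the size of a single independent set.

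To state the optimal form of Theorem~\ref{Golubev} we need one definition. Fix a set $[q]$ of colors. A \textit{type} is a multiset of colors, written as a monomial $u=\prod_a a^{u_a}$, and $|u|=\sum_au_a$ is its size. Sets and words of colors are regarded as types in the obvious way. For a function $y$ on types and an antisymmetric $F:[q]^m\to\mathbb R$, put
$$
\bar y(u)=\sum_{a\in[q]}y(ua),\qquad \delta F(a_0,\dots,a_m)=\sum_{i=0}^m(-1)^iF(a_0,\dots,\widehat{a_i},\dots,a_m).
$$

\begin{definition}
Let $\rho=(\rho_0,\dots,\rho_{d-1})\in(0,1)^d$. A \textit{$\rho$-profile} is a function $y\geq0$ on the types of sizes $1,\dots,d+1$, with $\sum_ay(a)=1$, such that
\begin{equation}\tag{P1}\label{P1}
\bar y(u)\geq\rho_{|u|-1}\,y(u)\qquad\text{for }1\leq|u|\leq d,
\end{equation}
and for every type $s$ and $m\geq0$ with $1\leq|s|+m\leq d$, and every antisymmetric $F:[q]^m\to\mathbb R$,
\begin{equation}\tag{P2}\label{P2}
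\sum_{T\subseteq[q],\,|T|=m+1}y(sT)\,\delta F(T)^2\leq\sum_{U\subseteq[q],\,|U|=m}y(sU)\,F(U)^2.
\end{equation}
For $m=0$ this reads $\bar y(s)\leq y(s)$.

Let $\alpha^*(\rho)$ be the maximum of $y(a)$ over the $\rho$-profiles with two colors $a,b$ and $y(a^{d+1})=0$. Let $\chi^*(\rho)$ be the least number of colors of a $\rho$-profile with $y(a^{d+1})=0$ for every color $a$.
\end{definition}

These conditions are linear matrix inequalities in $y$ that do not involve $n$. For instance, $\alpha^*(\rho)$ is the value of a semidefinite program in $O(d^2)$ variables. Our main result is that the ratios $k_j/\mu_j$ impose no other restriction.

\begin{theorem}\label{main}
Let $\rho\in(0,1)^d$. If $k_j/\mu_j\geq\rho_j$ for all $j$, then
$$
\alpha(X)\leq\alpha^*(\rho)\cdot n\qquad\text{and}\qquad\chi(X)\geq\chi^*(\rho).
$$
Both bounds are optimal for every $d$ and $\rho$. There is a sequence of pure $d$-dimensional complexes with $\liminf k_j/\mu_j\geq\rho_j$ for all $j$ and $\alpha/n\to\alpha^*(\rho)$, and there is such a sequence with $\chi=\chi^*(\rho)$.
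\end{theorem}

The next three theorems are explicit. The first concerns the independence number.

\begin{theorem}\label{alpha}
Put $k_{-1}=n$ and $\rho_j=k_j/\mu_j$. Then
\begin{equation}\label{alpha1}
\frac{\alpha(X)}n\leq1-\prod_{j=0}^{d-1}\frac{k_j}{\min\{\mu_j-j,\,k_{j-1}\}},
\end{equation}
and
\begin{equation}\label{alpha2}
\frac{\alpha(X)}{n-\alpha(X)}\leq\frac{\Sigma(\rho)}{\rho_0\cdots\rho_{d-1}},\qquad\text{where}\quad\Sigma(\rho)=\sum_{i=0}^{d-1}\min_{j\geq i}\,(1-\rho_j).
\end{equation}
Moreover, $\alpha^*(\rho)=(1+o(1))\Sigma(\rho)$ as $\rho\to(1,\dots,1)$.
\end{theorem}

Bound \eqref{alpha1} is never weaker than Theorem~\ref{Golubev}. Bound \eqref{alpha2} is a larger gain. For $\rho$ near $(1,\dots,1)$ and large degrees, Theorem~\ref{Golubev} gives about $\sum_i(1-\rho_i)$, and \eqref{alpha2} replaces each term by the smallest one in the same or a higher dimension.

The second theorem removes the assumption of a complete skeleton.

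\begin{theorem}\label{chi}
Let $k=k_{d-1}$ and $\mu=\mu_{d-1}$, and let $\bar k$ be the average degree of a $(d-1)$-face.
\begin{itemize}
\item[(a)] $\displaystyle\chi(X)\geq1+\frac{k}{d(\mu-k-d+1)}$.
\item[(b)] Let $c_d$ be the largest constant such that $\displaystyle\chi(X)\geq c_d\cdot\frac{\mu}{\mu-k}$ for all $X$. Then
$$
c_2=\frac23,\qquad c_3=\frac6{13},\qquad\text{and}\qquad\frac8{7d}\leq c_d\leq\frac2{d+1}\quad\text{for all }d\geq2.
$$
\item[(c)] $\displaystyle\chi(X)\geq\Big(\frac{\mu}{\mu-\bar k}\Big)^{1/d}$, and this is asymptotically sharp for every $d$ and every value of $\chi$.
\end{itemize}
\end{theorem}

Part (a) is essentially what one gets from Lemma~\ref{link} below by combining \cite{FGL} with I.~Oppenheim's descent of link eigenvalues \cite{Op}. Part (b) goes beyond that method. For every $d\geq2$ there are asymptotically regular complexes on which it exceeds $n/\alpha(X)$, see Remark~\ref{beyond}. On these complexes it is strictly stronger than the chromatic bounds that \cite{Go,BGP,FGL,COSV} give with uniform weights. For graphs, $\mu/(\mu-k)$ never exceeds $n/\alpha$.

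The third theorem evaluates the optimal bounds in dimension two.

\begin{theorem}\label{two}
Let $d=2$ and $\theta=\min\{1-\rho_0\rho_1,\,2(1-\rho_1)\}$. Then
$$
\alpha^*(\rho)=\frac{\theta}{\theta+\rho_0\rho_1},\qquad
\chi^*(\rho)=\left\lceil\max\left\{\frac1{1-\rho_0\rho_1},\ \frac{2}{3(1-\rho_1)}\right\}\right\rceil.
$$
\end{theorem}

We do not have closed formulas for $\alpha^*$ and $\chi^*$ when $d\geq3$, or for $c_d$ when $d\geq4$.

Theorem~\ref{main} is proved in Section~\ref{sec-main} and Theorem~\ref{alpha} in Section~\ref{sec-alpha}. Section~\ref{sec-chi} treats Theorem~\ref{chi} for general $d$, and Section~\ref{sec-low} contains the exact results in dimensions two and three.

\section{Notations and definitions}

The vertex set of $X$ is $V$. The \textit{link} of a face $\sigma$ is the pure complex
$$
X_\sigma=\{\tau\subseteq V\setminus\sigma\mid\tau\cup\sigma\in X\},
$$
and the \textit{degree} $\deg\sigma$ is the number of its vertices. The empty face is allowed and has degree $n$. Since $\deg\sigma>\deg(\sigma\cup\{v\})$ for a vertex $v$ of $X_\sigma$, we have $k_{j-1}>k_j$.

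\paragraph{Laplacian operators}
Let $C^j(X)$ be the space of real antisymmetric functions on ordered $j$-faces, with $C^{-1}(X)=\mathbb R$. The squared norm $\|f\|^2$ is the sum of $f^2$ over the unordered faces. The coboundary $\delta:C^j\to C^{j+1}$ is the alternating sum written above, and its adjoint is $\partial g[\tau]=\sum_vg[v,\tau]$. The $j$-th upper Laplacian is $\partial\delta$ on $C^j$, so $\mu_j$ is the squared operator norm of both $\delta:C^j\to C^{j+1}$ and $\partial:C^{j+1}\to C^j$.

For numbers $t_a\geq0$, write $t^U=\prod_{a\in U}t_a$. Every antisymmetric $F:[q]^m\to\mathbb R$ satisfies
\begin{equation}\label{simplex}
\sum_{|T|=m+1}t^T\,\delta F(T)^2\leq\Big(\sum_at_a\Big)\sum_{|U|=m}t^UF(U)^2.
\end{equation}
This is the inequality $\|v\wedge\omega\|\leq\|v\|\,\|\omega\|$ for $v=\sum\sqrt{t_a}\,e_a$ and $\omega=\sum\sqrt{t^U}F(U)\,e_U$. With all $t_a=1$ and $q=n$, it also shows that $\mu_j\leq n$.

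\paragraph{Colorings}
Given any coloring $V\to[q]$ and a word $w\in[q]^r$, let $\Omega_w$ be the set of ordered faces $(v_1,\dots,v_r)$ in which $v_i$ has color $w_i$. Its size depends only on the type $u$ of $w$ and is denoted $Y(u)$. Counting extensions by one vertex gives
\begin{equation}\label{Y1}
\bar Y(u)\geq k_{|u|-1}Y(u).
\end{equation}

\paragraph{Two colors}
With two colors $a,b$, condition \eqref{P2} is trivial for $m\geq2$. If $y$ is positive on the types of size at most $d$, then by Cauchy--Schwarz the case $m=1$ is equivalent to
\begin{equation}\label{twocolors}
\frac{y(sab)}{y(sa)}+\frac{y(sab)}{y(sb)}\leq1\qquad\text{for }0\leq|s|\leq d-1.
\end{equation}

\section{Proof of the Main Theorem}\label{sec-main}

The proof rests on two lemmas. The first produces a profile from a complex, and the second a complex from a profile.

The case $m=0$ of the first lemma is the known bound $\deg\sigma\leq\mu_j-j-1$ for a $j$-face $\sigma$, see \cite{DR,HJ}. The case $m=1$ refines the local test function of \cite{Go}.

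\begin{lemma}\label{link}
Let $\sigma$ be a face, $m\geq0$, and $j=|\sigma|+m-1$ with $0\leq j\leq d-1$. Then $\|\delta f\|^2\leq(\mu_j-|\sigma|)\|f\|^2$ for every $f\in C^{m-1}(X_\sigma)$.
\end{lemma}

\begin{proof}
The space $C^m(X_\sigma)$ is nonzero, as $X$ is pure. For $g$ in it, define $G\in C^{j+1}(X)$ by $G[\tau,\sigma]=g[\tau]$, and by zero on the faces not containing $\sigma$. On a $j$-face containing $\sigma$ we have $\partial G[\pi,\sigma]=\partial g[\pi]$. On a $j$-face $(\tau\cup\sigma)\setminus\{v\}$ with $v\in\sigma$ we have $\partial G=\pm g[\tau]$. Hence
$$
\|\partial g\|^2+|\sigma|\,\|g\|^2=\|\partial G\|^2\leq\mu_j\|G\|^2=\mu_j\|g\|^2.
$$
The maps $\partial$ and $\delta$ of the link have the same norm, and the lemma follows.
\end{proof}

Now color $V$, and apply the lemma to the cochain obtained by evaluating $F$ on the colors of the vertices. Test cochains that are constant on the blocks of a partition were used in \cite{PRT,Go}. Faces of the link with a repeated color contribute nothing. Summing over $\sigma\in\Omega_s$, for a word $s$, gives
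\begin{equation}\label{Y2}
\sum_{|T|=m+1}Y(sT)\,\delta F(T)^2\leq\mu_{|s|+m-1}\sum_{|U|=m}Y(sU)F(U)^2.
\end{equation}

The second lemma uses a colored version of the multi-parameter random complex of A.~Costa and M.~Farber \cite{CF}. We bound its spectrum by an approximate Efron--Stein decomposition, an idea taken from T.~Gur, N.~Lifshitz and S.~Liu \cite{GLL}.

\begin{lemma}\label{realize}
Let $y$ be a $\rho$-profile. There are constants $\gamma_0,\dots,\gamma_{d-1}>0$ and, for all large $n$, a colored pure $d$-dimensional complex on $n$ vertices such that
\begin{itemize}
\item[(i)] color $a$ is used $(y(a)+o(1))n$ times, and no face has a type $u$ with $y(u)=0$;
\item[(ii)] for $0\leq j\leq d-1$, every $j$-face of type $u$ has degree $(\bar y(u)/y(u)+o(1))\gamma_jn$;
\item[(iii)] for $0\leq j\leq d-1$, $\mu_j\leq(1+o(1))\gamma_jn$.
\end{itemize}
\end{lemma}

\begin{proof}
Call a type or a word \textit{admissible} if it is empty or $y$ is positive on it. Since $\bar y\leq y$, subwords of admissible words are admissible. The subword of $w$ on a set $S$ of positions is denoted $w_S$. All error terms below depend only on $y$ and $n$.

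\paragraph{Construction:}
Take color classes $V_a$ of size $y(a)n+O(1)$, empty if $y(a)=0$. Write $\Gamma_r=\gamma_0\cdots\gamma_{r-2}$. For $r=2,\dots,d+1$ in turn, define $p(w)$ for admissible $w\in[q]^r$ by
$$
y(w_1)\cdots y(w_r)\prod_{S\subseteq[r],\,|S|\geq2}p(w_S)=\Gamma_r\,y(w),
$$
with $\gamma_{r-2}>0$ so small that all $p(w)\leq1$. The value $p(w)$ depends only on the type of $w$. Put $p=0$ on the other types. Mark each set of $2,\dots,d+1$ vertices independently, with probability $p$ of its type. The faces are the sets of size at most $d+1$ all of whose subsets of size at least $2$ are marked.

Let $W$ be a set of at most $3(d+1)$ vertices, $\mathcal F$ a family of nonempty subsets of $W$ of size at most $d$, and $a$ a color. Count the $v\in V_a\setminus W$ such that $\pi\cup\{v\}$ is marked for all $\pi\in\mathcal F$. This count is binomial, with mean zero or of order $n$. By Chernoff's inequality and a union bound, with probability $1-o(1)$ every such count is $1+o(1)$ times its mean. Fix such an outcome.

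Adding vertices one at a time, we get (i), (ii), and
$$
|\Omega_w|=(1+o(1))\,\Gamma_r\,y(w)\,n^r\qquad\text{for }w\in[q]^r.
$$
The complex is pure of dimension $d$ by (ii) and \eqref{P1}. Give each nonempty $\Omega_w$ the uniform probability measure. The same count shows the following.
\begin{itemize}
\item[(M)] The image of this measure under the projection $\Omega_w\to\Omega_{w_S}$ has density $1+o(1)$ with respect to the uniform measure on $\Omega_{w_S}$.
\end{itemize}

\paragraph{Approximate independence:}
Let $E_R$ be the conditional expectation on $L^2(\Omega_w)$ given the vertices in the positions $R$. We claim that, in operator norm,
\begin{equation}\label{commute}
E_RE_{R'}=E_{R\cap R'}+o(1).
\end{equation}
We may assume that neither of $R,R'$ contains the other. Condition on the tuple $\sigma$ in the positions $R\cap R'$. Let $L$ and $L'$ be the sets of possible tuples in the positions $R\setminus R'$ and $R'\setminus R$. Let $N$ be the $L\times L'$ matrix with entry $1$ if $\sigma,\pi,\pi'$ together form an ordered face, and $0$ otherwise. Let $p_0>0$ be the product of $p(w_S)$ over the $S\subseteq R\cup R'$ meeting both $R\setminus R'$ and $R'\setminus R$.

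Adding the vertices of $\pi'$ one at a time shows that each row of $N$ has $(p_0+o(1))|L'|$ ones, and that two rows indexed by disjoint tuples have $(p_0^2+o(1))|L'|$ common ones. A given tuple meets only an $O(1/n)$ fraction of $L$. So, with $J$ the all-ones matrix, the absolute row sums of $(N-p_0J)(N-p_0J)^T$ are $o(|L||L'|)$, and
$$
\|N-p_0J\|=o\big(\sqrt{|L||L'|}\big).
$$
By (M), the conditional probability of $(\pi,\pi')$ is $(1+o(1))N_{\pi\pi'}/(p_0|L||L'|)$, and both marginals are uniform up to a factor $1+o(1)$. Hence the conditional covariance of a function of $\pi$ and a function of $\pi'$ is at most $o(1)$ times the product of their conditional $L^2$-norms, in absolute value. Averaging over $\sigma$ and using Cauchy--Schwarz gives \eqref{commute}.

\paragraph{The spectrum:}
Let $r=j+1$ and $f\in C^j$. For admissible $w\in[q]^r$, let $f_w$ be the restriction of $f$ to $\Omega_w$. Normalize so that $\sum_w\mathbb E f_w^2=1$. Define the \textit{components}
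$$
f_{w,S}=\sum_{R\subseteq S}(-1)^{|S\setminus R|}E_Rf_w,\qquad S\subseteq[r].
$$
They have bounded $L^2$-norms and sum to $f_w$, and $f_{w,S}$ depends only on the positions $S$. If $S\not\subseteq R$, then $E_Rf_{w,S}$ has norm $o(1)$, because by \eqref{commute} its terms cancel in pairs.

Let $w'$ be an admissible word of length $r$ or $r+1$. Regard the components belonging to its subwords of length $r$ as functions on $\Omega_{w'}$. Two of them, $g$ and $g'$, attached to different sets of positions $S$ and $S'$, are almost orthogonal. Indeed, say $S\not\subseteq S'$. By \eqref{commute},
$$
\mathbb E[gg']=\mathbb E[g\cdot E_{S\cap S'}g']+o(1).
$$
The function $E_{S\cap S'}g'$ depends only on the positions $S\cap S'$. By (M), the last expectation may therefore be computed, up to $o(1)$, in the space where $g$ was defined, and there it is $o(1)$.

For an admissible word $s$ of length $r-m$ and $\sigma\in\Omega_s$, put
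$$
F_\sigma(a_1,\dots,a_m)=f_{a_1\dots a_ms,\,\{m+1,\dots,r\}}(\sigma),
$$
or $0$ if $a_1\dots a_ms$ is not admissible. This function is antisymmetric, since $f$ is. In $\|f\|^2=\frac1{r!}\sum_w|\Omega_w|\,\mathbb Ef_w^2$, expand $f_w$ into components. The $\binom rm$ sets $S$ of size $r-m$ contribute equally, and each set $U$ of $m$ colors has $m!$ orderings. Thus
$$
\frac{\|f\|^2}{\Gamma_rn^r}=\sum_{m=0}^r\frac1{(r-m)!}\sum_{s}\mathbb E_{\sigma\in\Omega_s}\sum_{|U|=m}y(sU)F_\sigma(U)^2+o(1),
$$
where $s$ runs over the admissible words of length $r-m$.

Next expand $\delta f$ on $\Omega_{w'}$ into components, and group them by their sets of positions. For $w'=a_0\dots a_ms$, the group attached to the last $r-m$ positions sums to $\delta F_\sigma(a_0,\dots,a_m)$. Permuting the positions changes these sums only by signs. Since $\binom{r+1}{m+1}(m+1)!/(r+1)!=1/(r-m)!$, we get
$$
\frac{\|\delta f\|^2}{\Gamma_{r+1}n^{r+1}}=\sum_{m=0}^r\frac1{(r-m)!}\sum_{s}\mathbb E_{\sigma\in\Omega_s}\sum_{|T|=m+1}y(sT)\,\delta F_\sigma(T)^2+o(1).
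$$
By \eqref{P2}, the second expression is at most the first plus $o(1)$. The first is bounded away from zero by the normalization. This proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $k_j/\mu_j\geq\rho_j$ for all $j$, then by \eqref{Y1} and \eqref{Y2} every coloring of $X$ gives a $\rho$-profile
$$
y(u)=\frac{Y(u)}{n\,\mu_0\cdots\mu_{|u|-2}}.
$$
Here $y(a)$ is the density of the color $a$, and $y(a^{d+1})=0$ if that color class is independent. This proves both bounds. Applied to a large complete complex, it also shows that the profiles defining $\alpha^*$ and $\chi^*$ exist. Profiles take values in $[0,1]$, so the maximum $\alpha^*$ is attained.

Lemma~\ref{realize}, applied to extremal profiles, gives sequences with $\liminf k_j/\mu_j\geq\rho_j$ and with $\liminf\alpha/n\geq\alpha^*(\rho)$ or $\chi\leq\chi^*(\rho)$, respectively. Along such a sequence, any limit point of profiles with a fixed number of colors is a $\rho$-profile. Hence $\alpha/n\to\alpha^*(\rho)$ in the first case, and $\chi=\chi^*(\rho)$ for large $n$ in the second.
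\end{proof}

\section{The independence number}\label{sec-alpha}

Let $V=A\sqcup B$. For a face $\sigma$, let $a_\sigma$ and $b_\sigma$ be the numbers of vertices of $X_\sigma$ in $A$ and in $B$. The proof in \cite{Go} passes a lower bound on $b_\sigma$ down one dimension at a time. The following lemma descends several dimensions using a single eigenvalue, in the spirit of \cite{Op}.

\begin{lemma}\label{descend}
Let $0\leq i\leq j\leq d-1$, $\nu\geq\mu_j-j$ and $0<\beta\leq k_j$. Assume that $b_\tau\geq\beta$ for every $j$-face $\tau\subseteq A$. Let $\sigma\subseteq A$ be a face with $i$ vertices. Choose uniformly a $j$-face containing $\sigma$, and then a vertex of it outside $\sigma$. The probability $p$ that this vertex lies in $B$ satisfies
$$
p\geq\frac{\beta}{\nu+(j-i)(\nu-k_j)}.
$$
\end{lemma}

\begin{proof}
Put $r=j-i+1$. Let $z_l$ and $x_l$ count the ordered faces of $X_\sigma$ with $r$ and $r+1$ vertices, respectively, whose first $l$ vertices lie in $B$ and the rest in $A$. Then $x_1\geq\beta z_0$ and $k_jz_l\leq x_l+x_{l+1}\leq\nu z_l$. Apply Lemma~\ref{link} to the $(j-1)$-faces containing $\sigma$ that have $l$ vertices in $B$, with the function equal to $\xi$ on $A$ and $-\zeta$ on $B$. Summing gives
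\begin{equation}\label{xz}
(\xi+\zeta)^2x_{l+1}\leq\nu(\xi^2z_l+\zeta^2z_{l+1}),\qquad0\leq l\leq r-1.
\end{equation}
Let $\beta_l=\beta-l(\nu-k_j)<\nu$. We claim that
$$
\beta_lz_l\leq x_{l+1}\leq(\nu-\beta_l)z_{l+1},\qquad0\leq l\leq r-1.
$$
The left inequality holds for $l=0$. Assume it for some $l$. If $\beta_l\leq0$, the right one is clear. Otherwise \eqref{xz} with $\xi=\beta_l$ and $\zeta=\nu-\beta_l$ gives $\nu x_{l+1}\leq\beta_lx_{l+1}+(\nu-\beta_l)^2z_{l+1}$, which is the right one. Then $x_{l+2}\geq k_jz_{l+1}-x_{l+1}\geq\beta_{l+1}z_{l+1}$, completing the induction.

Thus $\nu z_{l+1}\geq\beta_l(z_l+z_{l+1})$. Take a uniform ordered face of $X_\sigma$ with $r$ vertices. Given that $l$ of its first $r-1$ vertices lie in $B$, the last one does so with probability at least $\beta_l/\nu$. The mean of $l$ is $(r-1)p$, so $\nu p\geq\beta-(r-1)p(\nu-k_j)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{alpha}]
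Let $A$ be an independent set of size $\alpha(X)$.

\paragraph{First bound:}
Every $(d-1)$-face $\tau\subseteq A$ has $b_\tau\geq k_{d-1}$. Suppose that $b_\tau\geq\beta$ for all $j$-faces $\tau\subseteq A$, where $0<\beta\leq k_j$, and let $\sigma\subseteq A$ be a $(j-1)$-face. Lemma~\ref{descend} with $i=j$ gives $b_\sigma\geq\beta k_{j-1}/(\mu_j-j)$. Also $b_\sigma\geq\beta$, since either $\sigma$ lies in such a $\tau$ or $b_\sigma=\deg\sigma>k_j$. Hence
$$
b_\sigma\geq\beta\cdot\frac{k_{j-1}}{\min\{\mu_j-j,\,k_{j-1}\}}.
$$
The right side is at most $k_{j-1}$, so we may iterate down to $b_\emptyset=n-\alpha(X)$. This gives \eqref{alpha1}. The factor above is the larger of $k_{j-1}/(\mu_j-j)$ and $1$, and so is at least $(k_{j-1}+j)/\mu_j$. Therefore \eqref{alpha1} implies Theorem~\ref{Golubev}.

\paragraph{Second bound:}
Write $\eta_j=1-\rho_j$, $\eta_i^*=\min_{j\geq i}\eta_j$ and $\Pi_i=\rho_i\cdots\rho_{d-1}$. Let $t_i$ be the maximum of $a_\sigma/b_\sigma$ over the faces $\sigma\subseteq A$ with $i$ vertices, or $0$ if there are none. It is finite by the first part, and $t_d=0$.

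For a vertex $v$ of $X_\sigma$, the number of ordered extensions of $\sigma\cup\{v\}$ to a $j$-face lies between $k_i\cdots k_{j-1}$ and $\mu_i\cdots\mu_{j-1}$. So the probability in Lemma~\ref{descend} satisfies $(1-p)/p\geq\rho_i\cdots\rho_{j-1}\,a_\sigma/b_\sigma$. The lemma with $\nu=\mu_j$ and $\beta=k_j/(1+t_{j+1})$ yields
$$
\rho_i\cdots\rho_j\,t_i\leq t_{j+1}+\eta_j+(1+t_{j+1})(j-i)\eta_j.
$$
For $j=i$ this says $\rho_i(1+t_i)\leq1+t_{i+1}$, whence $\Pi_i(1+t_i)\leq1$ for all $i$. For general $j$, multiplying by $\Pi_{j+1}$ now gives
$$
\Pi_it_i\leq\Pi_{j+1}t_{j+1}+(j-i+1)\eta_j.
$$
Choose $j\geq i$ with $\eta_j$ minimal. The last term is then $\eta_i^*+\dots+\eta_j^*$. By downward induction $\Pi_0t_0\leq\Sigma(\rho)$, which is \eqref{alpha2}.

\paragraph{Sharpness:}
By \eqref{alpha2} and Theorem~\ref{main}, $\alpha^*(\rho)\leq(1+o(1))\Sigma$, where $\Sigma=\Sigma(\rho)$. For the converse, let $P\geq0$ be a function on the types in $a,b$ of size at most $d+1$. Suppose that it is positive up to size $d$, that $P(\emptyset)=1$, and that $P(u)=P(ua)+P(ub)$. By \eqref{twocolors}, $y(u)=\rho_0\cdots\rho_{|u|-2}P(u)$ is a $\rho$-profile, with equality in \eqref{P1}, provided that
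\begin{equation}\label{urn}
\frac{P(sab)}{P(sa)}+\frac{P(sab)}{P(sb)}\leq\frac1{\rho_{|s|}}\qquad\text{for }|s|\leq d-1.
\end{equation}

Put $x_d=0$ and $x_i=x_{i+1}+\eta_i^*-C\Sigma^2$, with $C=C(d)$ chosen below. Since $\eta^*_{d-1}\geq\Sigma/d$, we have $0<x_i\leq\Sigma$ for $i<d$ once $\Sigma$ is small. Let $P(a^i)=x_0\cdots x_{i-1}$ and
$$
P(a^ib^l)=\sum_{h=0}^l(-1)^h\binom lhP(a^{i+h})=(1+O(\Sigma))P(a^i),
$$
where the implied constant depends only on $d$. For $s=a^ib^l$, the left side of \eqref{urn} is
$$
1-\frac{P(sa^2)}{P(sa)}+\frac{P(sab)}{P(sb)}=1-x_{i+1}+x_i+O(\Sigma^2).
$$
For large $C$ this is at most $1+\eta_i^*\leq1+\eta_{|s|}\leq1/\rho_{|s|}$. Hence $\alpha^*(\rho)\geq x_0=\Sigma-dC\Sigma^2$.
\end{proof}

\section{Complexes with an arbitrary $(d-1)$-skeleton}\label{sec-chi}

In this section $k=k_{d-1}$ and $\mu=\mu_{d-1}$.

\begin{proof}[Proof of Theorem~\ref{chi}(a)]
Apply Lemma~\ref{descend} with $i=0$, $j=d-1$, $\beta=k$ and $\nu=\mu-d+1$. The random vertex lies in a given independent set with probability at most $d(\nu-k)/(k+d(\nu-k))$. Over the color classes these probabilities sum to $1$.
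\end{proof}

For $q\geq2$, let $1+\eps_d(q)$ be the infimum of $\mu/k$ over all $X$ with $\chi(X)\leq q$. Then
\begin{equation}\label{cd}
c_d=\inf_{q\geq2}\frac{q}{1+1/\eps_d(q)}.
\end{equation}
Consider nonzero functions $y\geq0$ on the types of size $d+1$ that are invariant under permutations of $[q]$ and vanish on every $a^{d+1}$. For $\eps>0$, call such a function \textit{$\eps$-feasible} if, for all $m\geq1$, $|s|=d-m$ and antisymmetric $F$,
\begin{equation}\label{top}
\sum_{|T|=m+1}y(sT)\,\delta F(T)^2\leq(1+\eps)\sum_{|U|=m}\bar y(sU)F(U)^2.
\end{equation}

\begin{lemma}\label{feasible}
The number $\eps_d(q)$ is the infimum of those $\eps$ for which an $\eps$-feasible function exists.
\end{lemma}

\begin{proof}
Given a partition of $V$ into $q$ independent sets, average $Y$ over the permutations of the colors. By \eqref{Y1} and \eqref{Y2}, the result is feasible with $1+\eps=\mu/k$.

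Conversely, extend an $\eps$-feasible $y$ by $y(u)=(1+\eps)\bar y(u)$ for $|u|=d$, and by $y(u)=(|u|+1)\bar y(u)$ for smaller $u$. Condition \eqref{P2} holds on the lower levels because $\delta F(T)^2\leq(m+1)\sum_{U\subset T}F(U)^2$. After normalization we have a profile with $\rho_{d-1}=1/(1+\eps)$, and Lemma~\ref{realize} applies.
\end{proof}

\begin{lemma}\label{tests}
Let $y$ be $\eps$-feasible. For distinct colors $a,b$,
\begin{equation}\label{test1}
y(a^db)\leq\eps\,\bar y(a^{d-1}b).
\end{equation}
If $|\lambda|=d+1$ and $T$ is a set of at least two colors occurring in $\lambda$, then for all real $\xi_a$,
\begin{equation}\label{test2}
y(\lambda)\Big(\sum_{a\in T}\xi_a\Big)^2\leq\sum_{a\in T}h_a\xi_a^2,\qquad\text{where}\quad h_a=\eps\,\bar y(\lambda/a)+\sum_{b\in T}y(\lambda b/a).
\end{equation}
\end{lemma}

\begin{proof}
In \eqref{top} take $s=a^{d-1}$, with $F(a)=1$ and $F=-\eps$ elsewhere. This gives $\sum_{b\neq a}y(a^db)\leq\eps\sum_{b\neq a}\bar y(a^{d-1}b)$, and \eqref{test1} follows by symmetry.

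Next take $s=\lambda/T$. Let $F$ be supported on the sets $T\setminus\{a\}$, with values $\pm\xi_a$ signed so that $\delta F(T)=\sum\xi_a$. For $b\notin T$, we have $\delta F=\pm\xi_a$ on $(T\setminus\{a\})\cup\{b\}$. Moving these terms of \eqref{top} to the right gives \eqref{test2}.
\end{proof}

The next lemma is a maximum principle. Its case of three colors uses cochains of degree one in the links, which a single independent set does not provide.

\begin{lemma}\label{maximum}
Let $d\geq2$. Suppose that $M=x_0,x_1,\dots,x_d=0$ satisfy
\begin{itemize}
\item[(i)] $x_{l-1}\geq x_l+1$ for $1\leq l\leq d$, and $x_{d-1}\geq2$;
\item[(ii)] $x_{i-1}x_{j-1}\geq(x_i+2)(x_j+2)$ whenever $i+j=d+1$ and $i,j\geq2$.
\end{itemize}
Then $\eps_d(q)\geq2/(qM-d)$.
\end{lemma}

\begin{proof}
Suppose that $y$ is $\eps$-feasible and $\eps(qM-d)<2$. Put
\begin{equation}\label{phi}
\phi(u)=\prod_{a\in[q]}x_0x_1\cdots x_{u_a-1},\qquad\text{so that}\quad\phi(ub)=x_{u_b}\phi(u).
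\end{equation}
Among the types of size at most $d+1$, $\phi$ vanishes only on the $a^{d+1}$. Scale $y$ so that $y\leq\phi$, with $y(\lambda)=\phi(\lambda)>0$ for some $\lambda$. Since $x_l\leq M-l$, every $u$ of size $d$ satisfies
$$
\eps\,\bar y(u)\leq\eps(qM-d)\phi(u)<2\phi(u).
$$
If $\lambda=a^db$, then \eqref{test1} gives $x_{d-1}<2$, contrary to (i).

Otherwise use \eqref{test2} with $\xi_a=1/h_a$, which gives $\sum_{a\in T}y(\lambda)/h_a\leq1$. Dividing $y(\lambda)$ and $h_a$ by $\phi(\lambda/a)$, we obtain
$$
\sum_{a\in T}\frac{x_{\lambda_a-1}}{x_{\lambda_a-1}+2+\sum_{b\in T\setminus\{a\}}x_{\lambda_b}}<1.
$$
If $\lambda=a^ib^j$ with $i,j\geq2$, this is the negation of (ii). If $\lambda$ has at least three colors, take $|T|=3$. By (i), the term of $a$ is at least $(x_{\lambda_a}+1)/\sum_{b\in T}(x_{\lambda_b}+1)$. So the sum is at least $1$, a contradiction.
\end{proof}

\begin{theorem}\label{eps}
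For all $d,q\geq2$,
$$
\frac8{d(7q-4)}\leq\eps_d(q)\leq\frac2{(d+1)(q-1)},\qquad\text{and}\qquad\eps_d(2)=\frac1d.
$$
In particular, by \eqref{cd}, $\frac8{7d}\leq c_d\leq\frac2{d+1}$.
\end{theorem}

\begin{proof}
We treat the three assertions in turn.

\paragraph{Lower bound:}
Let $M=7d/4$ and $h=\lfloor d/2\rfloor$. Put $w_0=0$ and
$$
w_j=\frac{M(M+3)}{M-j+1}-(M-j+2),\qquad1\leq j\leq h.
$$
Then $w_1=2$, and for $j\geq2$,
\begin{equation}\label{rec}
w_j(M-j+1)=(w_{j-1}+2)(M-j+2).
\end{equation}
In particular $w_j\geq w_{j-1}+2$. Define $x_l=M-l$ for $l\leq h$, and $x_l=w_{d-l}$ for $l>h$. We have
$$
2\Big(M-\frac d2+1\Big)^2-\frac12-M(M+3)=\frac{(d-2)^2+20}{16}>0.
$$
This gives $x_h\geq w_h$ for even $d$, and $x_h\geq w_h+2$ for odd $d$. Condition (i) of Lemma~\ref{maximum} follows. Condition (ii) for $2\leq j\leq h$ follows from \eqref{rec}, as $x_i=w_{j-1}$ and $x_{i-1}\geq w_j$. Up to symmetry, the only other case is $i=j=h+1$ for odd $d$, where (ii) reads $x_h\geq w_h+2$. The lemma gives the lower bound.

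\paragraph{Upper bound:}
Define $\phi$ by \eqref{phi} with $x_l=d(d+1)-l(l+1)$, and let $y=\phi$ on the types of size $d+1$. Put $Z(u)=\sum_ax_{u_a}$, so that $\bar y(u)=Z(u)\phi(u)$ for $|u|=d$. By \eqref{simplex} with $t_a=x_{s_a}$, the left side of \eqref{top} is at most $Z(s)\sum_U\phi(sU)F(U)^2$. Finally,
$$
Z(s)-Z(sU)=\sum_{a\in U}2(s_a+1)\leq2d,\qquad Z(sU)\geq(q-1)d(d+1).
$$
So $y$ is feasible with $\eps=2/((d+1)(q-1))$.

\paragraph{Two colors:}
Theorem~\ref{chi}(a) gives $\eps_d(2)\geq1/d$. For an integer $N\geq2d$, take an urn with $d$ balls of color $a$ and $N-d$ balls of color $b$. Let $P(u)$ be the probability of drawing a given word of type $u$ without replacement. Then \eqref{urn} holds with equality for $\rho_j=(N-j-1)/(N-j)$. Lemma~\ref{realize} gives complexes with $\mu/k\leq1+1/(N-d)+o(1)$ in which the class $a$ is independent. For $N=2d$ the class $b$ is independent too, so $\eps_d(2)\leq1/d$.
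\end{proof}

\begin{remark}\label{beyond}
In the complexes just constructed, all faces of a given dimension have asymptotically the same degree, because equality holds in \eqref{P1}. They satisfy
$$
\frac n{\alpha(X)}\leq\frac Nd+o(1),\qquad\text{while}\qquad\frac8{7d}\cdot\frac\mu{\mu-k}\geq\frac{8(N-d+1)}{7d}-o(1).
$$
Thus, for $N\geq8d$, Theorem~\ref{chi}(b) is stronger than anything obtainable from $\chi\geq n/\alpha$. For $d=2$, the constant $2/3$ gives a gain of at least $4/3-o(1)$ as $N\to\infty$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{chi}(c)]
Partition $V$ into $q=\chi(X)\geq2$ independent sets. For $|u|=d$, put $W(u)=\mu Y(u)-\bar Y(u)\geq0$, and let $W$ be the sum of $W(u)$ over all words of length $d$. For $m=1$ and $|s|=d-1$, inequality \eqref{Y2} reads
$$
-\sum_{a,b}Y(sab)F(a)F(b)\leq\sum_aW(sa)F(a)^2.
$$
Let $P_i$ count the pairs consisting of a color $c$ and an ordered $d$-face whose first $i$ vertices have color $c$. Thus $P_0=qP_1$ and $P_{d+1}=0$. Fix $0\leq i\leq d-1$ and take $F=\mathbf 1_c-1/q$. Sum over $c$ and over all words $s$ whose first $i$ letters equal $c$. For $i\geq1$ each word occurs for at most one $c$, and $|F|\leq1-1/q$. We get
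$$
-P_{i+2}+\frac2qP_{i+1}-\frac1{q^2}P_i\leq\begin{cases}(1-1/q)W,&i=0;\\(1-1/q)^2W,&i\geq1.\end{cases}
$$
Multiply by $(d-i)q^{i+2}$ and add. The left sides telescope to $qP_1$, and the right sides sum to $(q^{d+1}-q)W$. Since $P_1:W=\bar k:(\mu-\bar k)$, this says that $\mu\leq q^d(\mu-\bar k)$.

For sharpness, split $n$ vertices into $q$ equal classes, and take as $d$-faces all $(d+1)$-sets not contained in a class. Then $\chi\leq q$, $\mu\leq n$ and $\bar k=(1-q^{-d}+o(1))n$.
\end{proof}

\section{Complexes of dimension two and three}\label{sec-low}

By the \textit{eigenvalues at $s$} we mean the eigenvalues of the quadratic form on the left of \eqref{P2} or \eqref{top}, relative to the sum on the right.

\begin{proof}[Proof of Theorem~\ref{two}]
Write $\Pi=\rho_0\rho_1$ and $\eta=1-\rho_1$. Lemma~\ref{maximum} with $(x_0,x_1,x_2)=(3,2,0)$ gives $\eps_2(q)\geq2/(3q-2)$, that is, $c_2\geq2/3$. Together with Theorem~\ref{alpha}, this shows that every complex with $k_j/\mu_j\geq\rho_j$ satisfies
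$$
\frac{\alpha}{n-\alpha}\leq\frac\theta\Pi,\qquad\chi\geq\frac1{1-\Pi},\qquad\chi\geq\frac2{3\eta}.
$$
By Theorem~\ref{main} and continuity, the same bounds hold for $\alpha^*$ and $\chi^*$. It remains to give profiles attaining them.

\paragraph{Independence number:}
Up to the factor $1/(\theta+\Pi)$, put
\begin{gather*}
y(a)=\theta,\quad y(b)=\Pi,\qquad y(a^2)=\theta\rho_0\eta,\quad y(ab)=\theta\Pi,\quad y(b^2)=(1-\theta)\Pi,\\
y(a^3)=0,\quad y(a^2b)=\theta\eta\Pi,\quad y(ab^2)=\theta(1-\theta)\Pi,\quad y(b^3)=(1-\theta)^2\Pi.
\end{gather*}
At $a,b,a^2,ab,b^2$ the ratio $\bar y/y$ equals $\rho_0,1,\rho_1,1+\eta-\theta,1$. As $\eta\leq\theta\leq2\eta$, this gives \eqref{P1} and the case $m=0$ of \eqref{P2}. For $s=\emptyset,a,b$ the left side of \eqref{twocolors} equals $\Pi+\theta,1,1$, and $\Pi+\theta\leq1$.

\paragraph{Chromatic number:}
Let the integer $q$ satisfy $\Pi\leq1-1/q$ and $\eta\geq2/(3q)$. If $\eta>1/q$, raise $\rho_1$ to $1-1/q$, which preserves both conditions. So assume $\eta\leq1/q$, and put $z=(q-1)\eta/\rho_1\leq1$. For distinct colors $a,b,c$, let
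$$
y(a)=\frac1q,\quad y(a^2)=\frac z{q^2},\quad y(ab)=\frac1{q^2},\quad y(a^3)=0,\quad y(a^2b)=\frac\eta{q^2},\quad y(abc)=\frac1{q^3}.
$$
At $a,a^2,ab$ the ratio $\bar y/y$ equals
$$
\frac{q-1}{q\rho_1}\in[\rho_0,1],\qquad\rho_1,\qquad1+2\eta-\frac2q\in[\rho_1,1].
$$
For $s=\emptyset$, condition \eqref{P2} follows from \eqref{simplex}. For $s=a$ and $m=1$, split $F$ into a function constant off $a$ and a function of sum zero vanishing at $a$. The nonzero eigenvalues on these two spaces are $\eta(q-1)/z+\eta=1$ and $\eta+(q-1)/q\leq1$. So $y$ is a $\rho$-profile.
\end{proof}

Taking $\eta=2/(3q)$ above shows that $\eps_2(q)=2/(3q-2)$. Hence $c_2=2/3$, and the bound is asymptotically attained for every value of $\chi$. The following theorem completes the proof of Theorem~\ref{chi}.

\begin{theorem}
For every $q\geq2$,
$$
\eps_3(q)=\frac{6(q-1)}{13q^2-20q+6},\qquad\text{and hence}\qquad c_3=\inf_{q\geq2}\frac{6(q-1)}{13q-14}=\frac6{13}.
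$$
\end{theorem}

\begin{proof}
The case $q=2$ is in Theorem~\ref{eps}, so let $q\geq3$. Denote the claimed value by $\eps_0$, and note that $\eps_0<1/q$. Index the values of $y$ by the multiplicities of the colors; the value $y_{1111}$ plays no role if $q=3$. Then
$$
\bar y_3=(q-1)y_{31},\qquad\bar y_{21}=y_{31}+y_{22}+(q-2)y_{211},\qquad\bar y_{111}=3y_{211}+(q-3)y_{1111}.
$$

\paragraph{Lower bound:}
Let $y$ be $\eps$-feasible with $\eps\leq\eps_0$. Lemma~\ref{tests}, with all $\xi_a=1$, gives
\begin{equation}\label{three1}
y_{31}\leq\eps\bar y_{21},\qquad y_{22}\leq y_{31}+\eps\bar y_{21},\qquad 3y_{1111}\leq3y_{211}+\eps\bar y_{111}.
\end{equation}
Therefore
\begin{equation}\label{three2}
y_{211}\geq\frac{1-3\eps}{q-2}\,\bar y_{21},\qquad y_{211}\geq\frac{3-(q-3)\eps}{3q}\,\bar y_{111}.
\end{equation}
Both coefficients are positive, so $y_{211}>0$. In \eqref{top} take $s=a$, fix $b\neq a$, and for $c,c'\notin\{a,b\}$ put
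$$
F(a,b)=\frac{q-2}{\bar y_{21}},\qquad F(b,c)=\frac1{\bar y_{111}},\qquad F(c,a)=\frac1{\bar y_{21}},\qquad F(c,c')=0.
$$
This yields
\begin{equation}\label{three3}
(q-1)\frac{y_{211}}{\bar y_{21}}+\frac{y_{211}}{\bar y_{111}}\leq1+\eps.
\end{equation}
Substituting \eqref{three2} and multiplying by $3q(q-2)$ gives $6(q-1)\leq(13q^2-20q+6)\eps$.

\paragraph{Upper bound:}
Let $\eps=\eps_0$. Put $y_{31}=\eps$, $y_{22}=2\eps$ and $y_{211}=(1-3\eps)/(q-2)$, and define $y_{1111}$ by equality in the last inequality of \eqref{three1}. Then $\bar y_{21}=1$, equality holds throughout \eqref{three1}--\eqref{three3}, and
$$
qy_{211}\leq qy_{1111}=(1+\eps)\bar y_{111}.
$$
We check \eqref{top} for each $s$.
\begin{itemize}
\item[--] For $s=\emptyset$ it follows from \eqref{simplex}.
\item[--] For $s=a$, let $g=F(a,\cdot)$, and let $G$ be the restriction of $F$ to the other $q-1$ colors. The inequality becomes
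$$
y_{211}\|G-\delta g\|^2+y_{1111}\|\delta G\|^2\leq(1+\eps)\big(\|g\|^2+\bar y_{111}\|G\|^2\big).
$$
Write $G=G_1+G_2$, with $G_1$ a coboundary and $G_2$ orthogonal to the coboundaries. Both sides split accordingly. The part in $g,G_1$ follows from $\|\delta g\|^2\leq(q-1)\|g\|^2$, Cauchy--Schwarz and \eqref{three3}. The part in $G_2$ follows from \eqref{simplex} and $y_{211}+(q-1)y_{1111}\leq(1+\eps)\bar y_{111}$.
\item[--] For $s=a^2$, splitting $F$ as in the proof of Theorem~\ref{two} gives the nonzero eigenvalues $1+\eps$ and $1-2\eps+y_{211}$.
\item[--] For $s=ab$, split $F$ into a multiple of $\mathbf 1_a-\mathbf 1_b$, a function of sum zero vanishing on $\{a,b\}$, and a function constant on $\{a,b\}$ and on its complement. The nonzero eigenvalues are
$$
1+\eps,\qquad\frac{2y_{211}+(q-2)y_{1111}}{\bar y_{111}}\leq1+\eps,\qquad1-3\eps+\frac{2y_{211}}{\bar y_{111}}.
$$
\end{itemize}
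It remains to see that $y_{211}\leq3\eps$ and $y_{211}\leq2\eps\bar y_{111}$. These are equivalent to $\eps_0\geq1/(3q-3)$ and $\eps_0\geq3/(7q-3)$, which reduce to $(5q-6)(q-2)\geq0$ and $3q^2\geq0$. So $y$ is $\eps_0$-feasible, and Lemma~\ref{feasible} finishes the proof.
\end{proof}

\end{document}
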